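\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\comps}{\mathbb{C}}
\newcommand{\sphere}{{\mathbb{S}^2}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\nbhd}{\mathcal{N}}
\newcommand{\ovl}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\subeq}{\subseteq}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{Quasisymmetric parameterizations of metric surfaces\\ by circle domains}
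\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Wildrick, an Ahlfors 2-regular, linearly locally connected metric plane is quasisymmetrically equivalent to a simply connected circle domain. We give quantitative necessary and sufficient conditions for an arbitrary metric space to be quasisymmetrically equivalent to a circle domain. Ahlfors regularity is not assumed, and the boundary components may be uncountable in number and need not be uniformly relatively separated. The proof also characterizes round Sierpi\'nski carpets.
\end{abstract}

\section{Introduction}

The quasisymmetric uniformization problem asks how to recognize, from the metric alone, the spaces that are quasisymmetrically equivalent to a given model. In dimension two, the basic answers involve linear local connectedness ($LLC$). They are due to Bonk and Kleiner \cite{BK} for spheres and to Wildrick \cite[Theorem 1.2]{W} for planes.

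\begin{theorem}[Bonk, Kleiner, Wildrick]\label{old}
An Ahlfors $2$-regular metric space homeomorphic to the sphere or the plane is $LLC$ if and only if it is quasisymmetrically equivalent to the sphere, the punctured sphere, the disk, the plane, or the half-plane.
\end{theorem}

These five models are \emph{circle domains}, that is, domains in $\sphere$ whose boundary components are points or round circles. Wildrick raised two problems in \cite{W}: to weaken the regularity hypothesis, and to pass to circle domains with finitely or countably many boundary components. We treat both by characterizing all metric spaces that are quasisymmetrically equivalent to a circle domain.

Let $X$ be a bounded doubling metric space with completion $\ovl{X}$, and let $\KK$ be the family of components of $\partial X=\ovl{X}-X$ that have more than one point. For each $\ep>0$, fix a maximal $\ep$-separated set $V_\ep\subeq\ovl{X}$. Writing $\osc(u,A)=\sup_A u-\inf_A u$, we define the energy of a function $u$ on $\ovl{X}$ at scale $\ep$ by
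$$E_\ep(u)=\sum_{v\in V_\ep}\osc(u,B(v,2\ep))^2+\sum_{K\in\KK,\ \diam K\geq\ep}\osc(u,K)^2.$$
A \emph{cutoff} for a ball $B(x,r)$ of $\ovl{X}$ is a continuous function $u\colon\ovl{X}\to[0,1]$ that equals $1$ on $B(x,r)$ and $0$ outside $B(x,2r)$. The relative distance of two sets is $\Delta(A,B)=\dist(A,B)/\min\{\diam A,\diam B\}$. We consider a transboundary capacity condition and a pair condition.
\begin{itemize}
\item[(TC)] There is a number $M$ such that every ball has, for each sufficiently small $\ep$, a cutoff $u$ with $E_\ep(u)\leq M$.
\item[(PC)] There are $\delta>0$ and a distortion function $\theta$ such that, whenever $K,P\in\KK$ are distinct and $\Delta(K,P)<\delta$, there is a $\theta$-quasi-M\"obius homeomorphism of $K\cup P$ onto the union of two disjoint round circles.
\end{itemize}
In (TC), how small $\ep$ must be may depend on the ball. Condition (PC) is vacuous if $\KK$ is \emph{uniformly relatively separated}, meaning that the relative distances between its members have a positive lower bound.

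\begin{theorem}\label{main}
Let $X$ be a metric space homeomorphic to a domain in $\sphere$. Then $X$ is quasisymmetrically equivalent to a circle domain in $\sphere$ if and only if $X$ is bounded, doubling, and $LLC$, and satisfies {\rm(TC)} and {\rm(PC)}.

The distortion function of the quasisymmetry and the constants in these conditions depend only on each other.
\end{theorem}

Neither (TC) nor (PC) can be omitted (Remark \ref{sharp}). Theorem \ref{unbounded} is the counterpart for unbounded spaces. For regular spaces, (TC) follows from a packing condition, which gives the following statement.

\begin{corollary}\label{regular}
Let $X$ be a bounded, Ahlfors $2$-regular metric space homeomorphic to a domain in $\sphere$. Suppose there is a constant $C$ such that, for every ball in $\ovl{X}$,
\begin{equation}\label{packing}
\sum_{K\in\KK,\ K\subeq B(x,r)}(\diam K)^2\leq Cr^2.
\end{equation}
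Then $X$ is quasisymmetrically equivalent to a circle domain if and only if it is $LLC$ and satisfies {\rm(PC)}, quantitatively.
\end{corollary}

For planes, both \eqref{packing} and (PC) are automatic, and we recover Theorem \ref{old} (Remark \ref{recover}). The proof also applies to metric carpets, that is, metric spaces homeomorphic to the Sierpi\'nski carpet. There we take $\KK$ to be the family of peripheral circles. A carpet in $\sphere$ is \emph{round} if its complementary components are round disks.

\begin{corollary}\label{carpet}
A doubling, $LLC$ metric carpet is quasisymmetrically equivalent to a round carpet if and only if it satisfies {\rm(TC)} and {\rm(PC)}, quantitatively. If its Assouad dimension is less than $2$, then {\rm(TC)} holds.
\end{corollary}

We now describe the earlier work. Merenkov and Wildrick \cite{MW} extended Theorem \ref{old} to finitely connected Ahlfors $2$-regular surfaces, and Rajala and Rasimus \cite{RR} characterized the finitely connected case without regularity. For infinitely connected regular surfaces, \cite[Theorem 1.4]{MW} assumes uniform relative separation, a summability condition that implies \eqref{packing}, and that the closure of $\KK$ is countable and of finite rank. Corollary \ref{regular} removes the last hypothesis and replaces the first by the necessary condition (PC). Carpets of conformal dimension less than $2$ with uniformly relatively separated peripheral quasicircles were treated by Ha\"issinsky \cite{Hai}.

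Two recent theorems are closest to ours. Hakobyan and Rehmert \cite{HR} (see also \cite{Reh}) use a transboundary Loewner property to characterize the \emph{Ahlfors $2$-regular, countably connected} surfaces that are quasisymmetrically equivalent to circle domains with \emph{uniformly relatively separated} boundary circles. Theorem \ref{main} has none of these three restrictions. Its criterion is different from theirs, being an upper bound for a discrete capacity. Without regularity, Loewner-type lower bounds do not suffice even for doubling spheres, as Romney \cite{Rom} has shown. Ntalampekos \cite{N1}, extending work of Bonk \cite{Bonk}, dispensed with separation for \emph{subsets of the sphere}. He proved that disjoint Jordan regions can be made round by one quasiconformal map of $\sphere$ if and only if every two of them can, uniformly. Condition (PC) is an intrinsic version of his hypothesis. In our setting no embedding into $\sphere$ is given, and one has to be constructed.

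When $X$ is a sphere, Theorem \ref{main} is a form of the combinatorial modulus criterion in \cite[Section 11]{BK}. We take from that paper the plan of discretizing, uniformizing, and passing to a limit. We do not use its uniformization theorems or any of the other uniformization results just mentioned. Nor do we need the recently announced solution of Koebe's conjecture \cite{OAI}, since Koebe's theorem for finitely connected domains is enough.

The proof proceeds as follows. We embed $\ovl{X}$ topologically in $\sphere$ and divide the sphere into finitely many connected pieces, namely the holes bounded by the large members of $\KK$ and pieces of size about $\ep$. We remove almost all of \emph{every} piece and apply Koebe's theorem to what is left. The remainder has negligible area, so Schramm's transboundary length--area method \cite{Sch} sees only the oscillation of a function on the pieces, which (TC) controls. A similar use of Koebe's theorem for packings appears in \cite{N0}. This bounds the distortion across any thick annulus that is crossed by at most one boundary circle at each scale. The device of setting such circles aside is due to Bonk \cite{Bonk}.

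The main difficulty is an annulus crossed by two circles. Here (PC) forces all of $\ovl{X}$ to be a thin channel between them. We cut the channel into a cyclic chain of blocks and show that the Koebe map spaces the blocks evenly, up to bounded factors, around a round annulus. Counting blocks is a discrete analogue of the relative hyperbolic metric of \cite{N2}.

We leave open whether a doubling, $LLC$ surface of this kind that satisfies (TC) but not (PC) must still admit a quasisymmetric embedding into $\sphere$.

\section{Notation, Definitions, and Preliminary Results}

Balls $B(x,r)$ are open, and $\nbhd_\tau(W)$ is the closed $\tau$-neighborhood of $W$. The sphere $\sphere=\comps\cup\{\infty\}$ carries the chordal metric and counts as a domain. A space is \emph{doubling} if each ball can be covered by a fixed number of balls of half its radius. It is \emph{Ahlfors $2$-regular} if the Hausdorff $2$-measure of each ball of radius $r\leq\diam X$ is comparable to $r^2$. It is \emph{$\lambda$-$LLC$} if any two points in $B(x,r)$ lie in a continuum in $B(x,\lambda r)$, and any two points outside $B(x,r)$ lie in a continuum outside $B(x,r/\lambda)$. A compact $LLC$ space is locally connected, so its connected open subsets are arcwise connected.

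A \emph{distortion function} is a homeomorphism of $[0,\infty)$. An embedding $f$ is \emph{$\eta$-quasisymmetric} if $d(x,y)\leq t\,d(x,z)$ implies $d(f(x),f(y))\leq\eta(t)\,d(f(x),f(z))$. It is \emph{$\theta$-quasi-M\"obius} if it sends each quadruple with cross ratio $t$ to one with cross ratio at most $\theta(t)$, where
$$[x_1,x_2,x_3,x_4]=\frac{d(x_1,x_2)\,d(x_3,x_4)}{d(x_1,x_3)\,d(x_2,x_4)}.$$
Chordal and Euclidean cross ratios agree and are M\"obius invariant. The following facts are proved in \cite{TV}, \cite{V}, and \cite[Ch.~10]{Hei}. All are quantitative.

\begin{prop}\label{facts}
Both classes of maps are closed under composition and inversion. Moreover:
\begin{itemize}
\item[(i)] Quasisymmetric maps are quasi-M\"obius, extend to completions, and preserve boundedness and the doubling property.
\item[(ii)] Quasi-M\"obius homeomorphisms preserve the $LLC$ condition.
\item[(iii)] A $\theta$-quasi-M\"obius homeomorphism $f\colon X\to Y$ of bounded spaces is quasisymmetric. If there are three points at mutual distances at least $c\diam X$ whose images are at mutual distances at least $c\diam Y$, then its distortion function depends only on $\theta$ and $c$.
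\item[(iv)] A quasi-M\"obius embedding $f$ of an unbounded space is quasisymmetric if $f(x)\to\infty$ as $x\to\infty$.
\end{itemize}
\end{prop}

For disjoint non-empty compact sets $A$ and $B$, let $\chi(A,B)$ be the supremum of $[x_1,x_2,x_3,x_4]$ over $x_1,x_2\in A$ and $x_3,x_4\in B$.

\begin{lemma}\label{chi}
If $\Delta=\Delta(A,B)$, then $\dfrac{1}{4\Delta(1+\Delta)}\leq\chi(A,B)\leq\dfrac{2}{\Delta}+\dfrac{1}{\Delta^2}$.
\end{lemma}

\begin{proof}
Write $d_{jl}=d(x_j,x_l)$. For the upper bound, assume $\diam A\leq\diam B$ and use $d_{34}\leq d_{13}+d_{12}+d_{24}$. For the lower bound, choose the points so that $d_{13}=\dist(A,B)$ and $d_{12},d_{34}\geq d_{13}/(2\Delta)$, and use $d_{24}\leq d_{12}+d_{13}+d_{34}$.
\end{proof}

We will also use the warping construction of \cite{BK2} and \cite[Section 6]{W}. Given a point $o$ of a connected, locally compact metric space and a number $\rho>0$, there is a metric $\wh{d}$ such that
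\begin{equation}\label{warp}
\tfrac14 q\leq\wh{d}\leq q\leq1,\qquad\text{where}\quad q(x,y)=\frac{\rho\,d(x,y)}{(\rho+d(x,o))(\rho+d(y,o))}.
\end{equation}
The references treat unbounded spaces with $\rho=1$; the general case follows by scaling and attaching a ray at $o$. Passing from $d$ to $\wh d$ changes cross ratios by a factor of at most $16$.

\begin{remark}\label{three}
Any three distinct points $a_1,a_2,a_3$ can be placed at mutual $\wh d$-distances at least $1/24$. Label them so that $d(a_1,a_2)$ is the smallest of the three distances, and take $o=a_1$ and $\rho=d(a_1,a_2)$. Then $q(a_1,a_2)=1/2$, $q(a_1,a_3)\geq1/2$, and $q(a_2,a_3)\geq1/6$.
\end{remark}

The \emph{data} are the doubling and $LLC$ constants together with $M$, $\delta$, and $\theta$. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ depending only on the data.

\section{The Completion of a Surface}

We handle surfaces and carpets together by means of the following notion.

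\begin{definition}
A \emph{perforated sphere} is a metric continuum $(Y,d)$ with more than one point, together with a topological embedding into $\sphere$ such that the components of $\sphere-Y$ are Jordan domains with pairwise disjoint closures. We write $\KK$ for the family of their boundaries, which we call \emph{circles}, and $U_K$ for the component bounded by $K\in\KK$. Conditions (TC) and (PC) are defined with $Y$ in place of $\ovl{X}$.
\end{definition}

Distances in $Y$ refer to $d$, which need not be quantitatively related to the chordal metric.

\begin{prop}\label{completion}
Let $X$ be a bounded, doubling, $LLC$ space homeomorphic to a domain in $\sphere$. Then $\ovl{X}$ is a doubling, $LLC$ perforated sphere, quantitatively, and its circles are the components of $\partial X$ with more than one point.
\end{prop}

\begin{proof}
The space $Y=\ovl{X}$ is compact and doubling. By \cite[Proposition 2.7]{W}, it is $\lambda'$-$LLC$, and any two points of a ball $B(x,r)$ in $Y$ are joined in $B(x,\lambda' r)$ by an arc whose interior lies in $X$. Hence, if $O\subeq Y$ is open, each point of $O$ has a neighborhood that meets exactly one component of $O\cap X$. It follows that $O\cap X$ is connected whenever $O$ is. Also, $Y$ has no cut points, since $X-\{y\}$ is connected and dense for every $y\in Y$.

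A theorem of Claytor \cite{Cl} (see also \cite{Th}) states that a locally connected metric continuum without cut points embeds in $\sphere$ unless it contains a copy of one of the graphs $K_5$ and $K_{3,3}$. Suppose that $Y$ contains such a copy. Divide it into small closed stars about the vertices and the remaining closed middle arcs of the edges. Enlarge these to connected open subsets of $Y$ with the same pattern of intersections. Their traces on $X$ are domains, again with that pattern. Choosing trees and arcs in these domains, we draw a graph with a $K_5$ or $K_{3,3}$ minor in the planar surface $X$, which is impossible. So we may regard $Y$ as a subset of $\sphere$, and $X$ is then open in $\sphere$ by invariance of domain.

By \cite[Theorem 1.7]{MW}, if an $LLC$ space is homeomorphic to a domain in $\sphere$ and has compact completion, then each component $K$ of its metric boundary with more than one point is a Jordan curve. As $X$ is connected and dense in $Y$, one side $U_K$ of $K$ misses $Y$. These sides have disjoint closures. Conversely, let $U$ be a component of $\sphere-Y$. Its boundary is a continuum in $\partial X$ with more than one point, and so lies in some $K$. Then $U$ is open and closed in $\sphere-K$, whence $U=U_K$.
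\end{proof}

\begin{lemma}\label{few}
In a doubling, $\lambda$-$LLC$ perforated sphere, the number of circles of diameter at least $r$ that meet a ball $B(x,r)$ is bounded in terms of $\lambda$ and the doubling constant.
\end{lemma}

\begin{proof}
Each such circle contains three points of $B(x,2r)$ at mutual distances at least $r/5$. Cover $B(x,2r)$ by a bounded number $N$ of balls of radius $r/(100\lambda)$. If there are more than $2N^3$ circles, then three of them have their triples in the same three balls. For each of these balls, join the three chosen points in it by a tree lying in the concentric ball of radius $r/100$. The three trees are disjoint and lie in $Y$. For each of the three circles $K$, join a point of $U_K$ to the chosen triple by a tripod in $\ovl{U}_K$ that meets $K$ only at its tips. This draws a graph with a $K_{3,3}$ minor in $\sphere$, a contradiction.
\end{proof}

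In particular, the family $\KK_\ep=\{K\in\KK:\diam K\geq\ep\}$ is finite. Since $Y$ is compact, it follows that only finitely many of the domains $U_K$ exceed any given chordal diameter.

\section{The Approximating Circle Domains}

In this section and the next, $Y$ is a doubling, $\lambda$-$LLC$ perforated sphere that satisfies (TC) and (PC). For $z\in\sphere$, put $\pi(z)=\{z\}$ if $z\in Y$ and $\pi(z)=K$ if $z\in U_K$. For $O\subeq\sphere$, put $\pi(O)=\bigcup_{z\in O}\pi(z)$. Let
$$G_\ep=\sphere-\bigcup_{K\in\KK_\ep}\ovl{U}_K.$$

\begin{lemma}\label{cells}
For each $\ep>0$ there are finitely many disjoint domains $O\subeq G_\ep$ that cover almost all of $G_\ep$, and distinct points $v_O\in V_\ep$, such that $\pi(O)\subeq B(v_O,C\ep)$. Here $C$ depends only on the data.
\end{lemma}

\begin{proof}
For $v\in V_\ep$, let $Y_v$ be the component of $B(v,\lambda\ep)$ that contains $v$. It is open in $Y$ and contains $B(v,\ep)$. Let $W_v$ be the union of $Y_v$ and all $U_K$ such that $K\notin\KK_\ep$ and $K$ meets $Y_v$. The sets $W_v$ are connected, cover $\ovl{G}_\ep$, and satisfy $\pi(W_v)\subeq B(v,(\lambda+1)\ep)$. They are relatively open in $\ovl{G}_\ep$, because a small round disk that is centered in $Y_v$ and meets $U_K$ also meets $K\cap Y_v$. Since $\ovl{G}_\ep$ is a surface with boundary, each $W_v\cap G_\ep$ is a domain.

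Take a locally finite triangulation of $G_\ep$ with piecewise smooth edges, so fine that each triangle lies in some $W_v$. Call two triangles adjacent if they share an edge. The family $\TT_v$ of triangles that meet $W_v$ is connected under adjacency, and $\pi(T)\subeq B(v,\kappa\ep)$ for all $T\in\TT_v$, where $\kappa=3(\lambda+1)$. By the doubling property, $V_\ep$ splits into a bounded number of classes, within each of which the families $\TT_v$ are pairwise disjoint.

We sort the triangles into groups, treating one class at a time. Let $v$ belong to the current class. If no member of $\TT_v$ has been sorted yet, then $\TT_v$ becomes a new group with label $v$. Otherwise, each component of the unsorted part of $\TT_v$ is adjacent to a member of $\TT_v$ sorted at an earlier stage, and we add the component to the group of one such member. The groups remain connected. At each stage, the radius about its label of the $\pi$-image of a group grows by at most $2\kappa\ep$. At the end, every triangle is sorted. For each group, let $O$ be the interior of the union of its triangles, and let $v_O$ be its label.
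\end{proof}

Let $\CC_\ep$ be the indexed family consisting of the circles in $\KK_\ep$ and the sets $\pi(O)$. We call its members \emph{cells}, and the sets $\pi(O)$ \emph{small cells}. For $\XX\subeq\KK_\ep$ and a function $u$ on $Y$, define
$$e_\ep(u;\XX)=\sum_{Z\in\CC_\ep-\XX}\osc(u,Z)^2,\qquad e_\ep(u)=e_\ep(u;\emptyset).$$
Any two points of $\pi(O)$ lie in a continuum in $B(v_O,\lambda C\ep)$. Hence $\osc(u,\pi(O))$ is at most the sum of $\osc(u,B(v,2\ep))$ over the boundedly many $v\in V_\ep$ within distance $(\lambda C+2)\ep$ of $v_O$. Each $v$ occurs for boundedly many $O$, and so
\begin{equation}\label{compare}
e_\ep(u)\lesssim E_\ep(u).
\end{equation}

\begin{lemma}\label{separate}
Let $A,B\subeq Y$ be compact, with $\Delta(A,B)\geq c>0$. For each sufficiently small $\ep$, there is a continuous $u\colon Y\to[0,1]$ that equals $1$ on $A$ and $0$ on $B$, and such that $e_\ep(u)$ is bounded in terms of $c$ and the data.
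\end{lemma}

\begin{proof}
Replacing $u$ by $1-u$ if needed, assume $\diam A\leq\diam B$. Cover $A$ by boundedly many balls of radius $\dist(A,B)/2$ centered in $A$. Take the maximum of the cutoffs given by (TC), and apply \eqref{compare}.
\end{proof}

We next assign a closed Jordan domain $D_Z\subeq\sphere$ to each cell $Z$. For $K\in\KK_\ep$, let $D_K=\ovl{U}_K$. A domain $O$ contains closed Jordan domains of nearly full area: take finitely many disjoint closed disks that nearly fill it, and join them by thin corridors in the pattern of a tree. Thus, for each positive integer $\nu$, we may choose $D_{\pi(O)}\subeq O$ so that the domain
$$G_{\ep,\nu}=\sphere-\bigcup_{Z\in\CC_\ep}D_Z$$
has area less than $1/\nu$. By Koebe's theorem, $G_{\ep,\nu}$ is conformally equivalent to a domain bounded by disjoint round circles, and the conformal map extends to a homeomorphism of the closures \cite[Ch.~15]{Con}. We extend it further to a homeomorphism $F_{\ep,\nu}$ of $\sphere$. The sets $F_{\ep,\nu}(D_Z)$ are disjoint closed round disks.

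From now on, $F$ denotes $F_{\ep,\nu}$ followed by an arbitrary M\"obius transformation. A statement holds \emph{eventually} if, for each sufficiently small $\ep$, it holds for all $\nu$ beyond some bound depending on $\ep$. If finitely many statements hold eventually, then so does their conjunction.

The next lemma is our form of the length--area method. Diameters and areas in it are Euclidean.

\begin{lemma}\label{LA}
Fix $\ep>0$, a continuous $u\colon Y\to[0,1]$, a family $\XX\subeq\KK_\ep$, and a number $e>e_\ep(u;\XX)$. Call the disk $F(D_Z)$ exceptional if $Z\in\XX$, and ordinary otherwise. The following holds for all sufficiently large $\nu$.

Let $W\subeq\comps$ be a bounded Borel set, and let $\tau>0$ satisfy $\diam(Q\cap W)\leq\tau$ for every ordinary disk $Q$. Let $g(z)=|z|$, or let $g(z)=\arg z$ and $W\subeq\{|z|\geq1\}$. Suppose that for each $s$ in a measurable set $S$, there is a connected set $\gamma_s\subeq W\cap\{g=s\}$ that misses the interiors of the exceptional disks and meets both $F(u^{-1}(0))$ and $F(u^{-1}(1))$. Then, with an absolute constant $C_0$,
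$$|S|^2\leq C_0\,e\,\area(\nbhd_\tau(W)).$$
\end{lemma}

\begin{proof}
Extend $u$ continuously to each $\ovl{U}_K$ with values in the interval $u(K)$. By the comment following Lemma \ref{few}, the extension is continuous on $\sphere$. It satisfies $\osc(u,D_Z)\leq\osc(u,Z)$ for every cell and every $\nu$. Choose a smooth function $w_0$ on $\sphere$ with $|w_0-u|<1/4$, and so close to $u$ that $\sum_{Z\notin\XX}\osc(w_0,D_Z)^2$ is bounded by a number less than $e$, independently of $\nu$. The Dirichlet integral of $w_0$ over $G_{\ep,\nu}$ tends to $0$ as $\nu\to\infty$. Put $w=w_0\circ F^{-1}$ and $\Omega=F(G_{\ep,\nu})$. By conformal invariance, for large $\nu$ we have
\begin{equation}\label{energy}
\int_\Omega|\nabla w|^2+\sum_{Q\text{ ordinary}}\osc(w,Q)^2\leq e.
\end{equation}

The set $w(\gamma_s)$ is an interval of length at least $1/2$. For all but finitely many $s$, the set $\gamma_s$ has only finitely many points in exceptional disks. For such $s$,
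$$\frac12\leq\int_{\gamma_s\cap\Omega}|\nabla w|\,|dz|+\sum_{Q\text{ ordinary},\ Q\cap\gamma_s\neq\emptyset}\osc(w,Q).$$
The values of $s$ for which $\gamma_s$ meets $Q$ lie in a set of measure at most $4\diam(Q\cap W)$. Integrating in polar coordinates gives
$$\frac{|S|}{2}\leq\int_{W\cap\Omega}|\nabla w|+4\sum_{Q\text{ ordinary}}\osc(w,Q)\diam(Q\cap W).$$
Each ordinary $Q$ that meets $W$ contains a disk of diameter $\diam(Q\cap W)$ through a point of $W$. These disks are disjoint and lie in $\nbhd_\tau(W)$. The Cauchy--Schwarz inequality and \eqref{energy} complete the proof.
\end{proof}

\section{The Channel between Two Circles}

This section is devoted to the following estimate, which is the only place where (PC) is used.

\begin{prop}\label{channel}
There are constants $\Lambda$ and $H_0$, depending only on the data, with the following property. Let $A,B\subeq Y$ be compact, with $\Delta(A,B)\geq\Lambda$. Suppose that two distinct circles $K,P\in\KK$ each meet both $A$ and $B$. Then $\chi(F(A),F(B))\leq H_0$ eventually.
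\end{prop}

We will require $\Lambda$ to be large several times. No other constant below depends on $\Lambda$.

We begin with some normalizations. Both $A$ and $B$ have diameter at least $\dist(K,P)$, and both $K$ and $P$ have diameter at least $\dist(A,B)$. Thus $\Delta(K,P)\leq1/\Lambda<\delta$. By (PC), there is a $\theta$-quasi-M\"obius homeomorphism $\phi$ that maps $K$ onto $\{|z|=1\}$ and $P$ onto $\{|z|=1+h\}$, for some $h>0$. Applying it to points $x_1\in K\cap A$, $x_2\in P\cap A$, $x_3\in K\cap B$, and $x_4\in P\cap B$ gives
$$\frac{h^2}{4(1+h)}\leq\theta(\chi(A,B)).$$
By Lemma \ref{chi}, taking $\Lambda$ large makes $h$ as small as we wish. In particular, $h<1$.

Apply Remark \ref{three} to the $\phi$-preimages of the cube roots of unity. \emph{For the rest of this section, we replace $d$ by the resulting metric $\wh{d}$, and we do not change the cells or the maps $F$.} Now $1/24\leq\diam K\leq\diam Y\leq1$. By Proposition \ref{facts}, the space $Y$ is $\lambda_1$-$LLC$, and $\phi$ and $\psi=\phi^{-1}$ are $\eta$-quasisymmetric, where $\lambda_1$ and $\eta$ depend only on the data. By Lemma \ref{chi}, Lemma \ref{separate} remains valid, and $\Delta(A,B)$ is still as large as we wish. The diameters of the small cells still tend to $0$ uniformly with $\ep$. By symmetry we may assume $\diam A\leq\diam B$, and after a rotation we may assume $\psi(1)\in A$.

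Let $n=\lceil1/h\rceil$. Indices will lie in $\mathbb{Z}/n\mathbb{Z}$, and $|j-l|$ denotes cyclic distance. Put
$$\omega_j=e^{2\pi ij/n},\qquad k_j=\psi(\omega_j),\qquad p_j=\psi((1+h)\omega_j),\qquad\rho_j=d(k_j,p_j).$$
Since $|\omega_j-\omega_l|\geq4|j-l|/n\geq h|j-l|$, we have
\begin{equation}\label{width}
\rho_j\leq\eta(1/|j-l|)\,d(k_j,k_l)\qquad\text{for }j\neq l.
\end{equation}
In particular, $\max_j\rho_j$ is small when $h$ is. We also claim that for each $R\geq0$ there is $c(R)>0$, depending only on $R$ and the data, such that
\begin{equation}\label{gap}
\dist(y,K)+\dist(y,P)\geq c(R)\rho_j\qquad\text{whenever }d(y,k_j)\leq R\rho_j.
\end{equation}
To see this, let $k\in K$ and $p\in P$ be nearest to $y$. We may assume $d(y,k)\leq\rho_j$. Then $|\phi(k)-\omega_j|\leq\eta(R+1)h$, while $|\phi(k)-\phi(p)|\geq h$. The quasisymmetry of $\psi$ now bounds $d(k,k_j)$ and $d(k,p_j)$, and hence $\rho_j$, by a multiple of $d(k,p)$.

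The first lemma says that the channel between $K$ and $P$ fills all of $Y$.

\begin{lemma}\label{blocks}
There are continua $\Gamma_j$ covering $Y$ such that $k_j,k_{j+1},p_j\in\Gamma_j$ and $\diam\Gamma_j\lesssim\rho_j$. Every circle other than $K$ and $P$ lies in a single $\Gamma_j$.
\end{lemma}

\begin{proof}
Join $k_j$ to $p_j$ by a path $\sigma_j$ in $B(k_j,2\lambda_1\rho_j)$. Let $\ell_j$ be the loop that follows the short arc of $K$ from $k_j$ to $k_{j+1}$, then $\sigma_{j+1}$, then the short arc of $P$ back to $p_j$, and finally $\sigma_j$ in reverse. Here a short arc is the $\psi$-image of an arc of angle $2\pi/n$. By quasisymmetry, $\ell_j\subeq B(k_j,C_1\rho_j)$ with $C_1\lesssim1$. Let $B_j=B(k_j,\lambda_1C_1\rho_j)$. If $h$ is small, then no $B_j$ contains $K$.

Fix $o\in U_K$, and let $\iota_j(z)$ be the winding number of $\ell_j$ about $z$ in the plane $\sphere-\{o\}$. This function is locally constant off $\ell_j$. It vanishes on $U_K-\{o\}$, and therefore on $K-\ell_j$. By the $LLC$ condition, any point of $Y-B_j$ can be joined to a point of $K-B_j$ by a continuum that misses $\ell_j$. Hence
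\begin{equation}\label{wind}
\iota_j=0\quad\text{on }Y-B_j.
\end{equation}
On the other hand, the sum of the loops $\ell_j$ is the cycle $K-P$. So if $z$ lies on none of the loops and outside $\ovl{U}_K\cup\ovl{U}_P$, then $\sum_j\iota_j(z)=\pm1$. Together with \eqref{wind}, this shows that the balls $B_j$ cover $Y$. If $K'$ is a third circle, it also shows that some $\iota_j$ is a non-zero constant on $U_{K'}$. This $\iota_j$ is then non-zero on $K'-\ell_j$, and \eqref{wind} gives $K'\subeq B_j$.

Let $\Gamma_j$ be the closure of the component of $B(k_j,\lambda_1^2C_1\rho_j)$ that contains $k_j$. It contains $B_j$, and so has the required properties.
\end{proof}

\begin{lemma}\label{long}
There is a constant $m_0\lesssim1$ with the following property. If $m=|j-l|\geq m_0$ and $\ep$ is sufficiently small, then there is a continuous $u\colon Y\to[0,1]$ that equals $1$ on $\Gamma_j$ and $0$ on $\Gamma_l$, and satisfies $e_\ep(u;\{K,P\})\lesssim1/m$.
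\end{lemma}

\begin{proof}
Let $N_q$ be the open $\rho_q$-neighborhood of $\Gamma_q$. If $N_q$ meets $N_{q'}$, then $d(k_q,k_{q'})\lesssim\rho_q+\rho_{q'}$. By \eqref{width}, this forces $|q-q'|\leq m'$ for some $m'\lesssim1$. Put $m_0=3m'$. Lemma \ref{separate} gives functions $u_q$ that equal $1$ on $\Gamma_q$ and $0$ off $N_q$, with $e_\ep(u_q)\lesssim1$. Note that $\sum_qu_q\geq1$. Let $c_q=1$ if $|q-j|\leq m/3$, let $c_q=0$ if $|q-j|\geq2m/3$, and interpolate linearly in between. Then
$$u=\frac{\sum_qc_qu_q}{\sum_qu_q}$$
equals $1$ on $\Gamma_j$ and $0$ on $\Gamma_l$.

For small $\ep$, Lemma \ref{blocks} shows that each cell $Z\neq K,P$ lies in some $N_{q'}$. Only the functions $u_q$ with $|q-q'|\leq m'$ can be non-zero on $Z$, and for these $|c_q-c_{q'}|\lesssim1/m$. Writing $u-c_{q'}=\sum_q(c_q-c_{q'})u_q/\sum_qu_q$, we obtain
$$\osc(u,Z)\lesssim\frac1m\sum_{|q-q'|\leq m'}\osc(u_q,Z).$$
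Moreover, $u$ vanishes on $Z$ if $|q'-j|>m$. Squaring and summing gives
$$e_\ep(u;\{K,P\})\lesssim\frac{1}{m^2}\sum_{|q-j|\leq m+m'}e_\ep(u_q)\lesssim\frac1m.\qedhere$$
\end{proof}

For small $\ep$, both $K$ and $P$ belong to $\KK_\ep$. We normalize $F$ so that
$$F(K)=\{|z|=1\}\quad\text{and}\quad F(P)=\{|z|=1+b\},$$
where $b>0$ depends on $\ep$ and $\nu$. The set $F(Y)$ lies in the closed annulus between these circles. So do the disks $F(D_Z)$ with $Z\neq K,P$, which therefore have diameter at most $b$. Each $F(\Gamma_j)$ meets both boundary circles, and hence every concentric circle in between.

\begin{lemma}\label{even}
There is a constant $m_1\lesssim1$ such that eventually, in the Euclidean metric,
\begin{itemize}
\item[(i)] $\diam F(\Gamma_j)\lesssim b$ for all $j$,
\item[(ii)] $\dist(F(\Gamma_j),F(\Gamma_l))\gtrsim|j-l|\,b$ whenever $|j-l|\geq m_1$.
\end{itemize}
\end{lemma}

\begin{proof}
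We apply Lemma \ref{LA} with $\XX=\{K,P\}$, to finitely many functions for each $\ep$.

First we show that $b\leq1$. Take the function of Lemma \ref{long} for $j=0$ and $l=\lfloor n/2\rfloor$. If $b>1$, then Lemma \ref{LA} applies to the circles $\{|z|=s\}$, $1<s<2$, with $W$ their union and $\tau=4$. It gives $1\lesssim1/n$, which is false when $h$ is small.

For an arc $I$ of arguments, let $W_I=\{1\leq|z|\leq1+b,\ \arg z\in I\}$. Since $b\leq1$,
$$\area(\nbhd_b(W_I))\lesssim b(|I|+b).$$

(i) Let $I$ be the set of arguments of points of $F(\Gamma_j)$. It is an arc or the whole circle. By \eqref{gap}, there is $c\gtrsim1$ such that $\Gamma_j$ is the union of the compact sets
$$\Gamma^K=\{y\in\Gamma_j:\dist(y,K)\geq c\rho_j\}\quad\text{and}\quad\Gamma^P=\{y\in\Gamma_j:\dist(y,P)\geq c\rho_j\}.$$
Lemma \ref{separate} gives a function with $e_\ep\lesssim1$ that equals $1$ on $\Gamma^K$ and $0$ on $K$, and a similar function for $\Gamma^P$ and $P$. For one of the two sets, say $\Gamma^K$, the arguments of its image form a set $S$ with $|S|\geq|I|/2$. Each radial segment of $W_I$ with argument in $S$ meets both $F(K)$ and $F(\Gamma^K)$. Lemma \ref{LA}, with $\tau=b$, gives $|I|^2\lesssim b(|I|+b)$. Thus $|I|\lesssim b$, which proves (i).

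(ii) Let $m=|j-l|\geq m_0$ and $t=\dist(F(\Gamma_j),F(\Gamma_l))$. By (i), both sets lie in some $W_I$ with $|I|\lesssim t+b$. Each arc $W_I\cap\{|z|=s\}$, $1<s<1+b$, meets both of them. Lemmas \ref{LA} and \ref{long} give $b^2\lesssim b(t+b)/m$, that is, $mb\lesssim t+b$. This proves (ii) once $m$ exceeds a suitable $m_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{channel}]
By \eqref{width}, we may increase $m_1$ so that $\diam\Gamma_j\leq d(k_0,k_j)/2$ whenever $|j|\geq m_1$. Let $a\geq m_1$ be the least integer such that every $\Gamma_j$ that meets $A$ has $|j|\leq a$.

Recall that $k_0\in A$ and that $A$ meets $P$. So \eqref{gap} gives $\rho_0\lesssim\diam A$. We claim that
$$d(k_0,k_l)\lesssim\diam A\qquad\text{for }|l|\leq2a.$$
If $a=m_1$, then quasisymmetry gives $d(k_0,k_l)\lesssim\rho_0$. If $a>m_1$, then $A$ meets some $\Gamma_j$ with $|j|=a$. In that case $d(k_0,k_j)\leq2\diam A$, and quasisymmetry gives $d(k_0,k_l)\lesssim d(k_0,k_j)$. This proves the claim.

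By the claim and \eqref{width}, every $\Gamma_l$ with $|l|\leq2a$ lies within a bounded multiple of $\diam A$ of the point $k_0$. If $\Lambda$ is large, then none of them meets $B$. Therefore
$$A\subeq\bigcup_{|j|\leq a}\Gamma_j\quad\text{and}\quad B\subeq\bigcup_{|l|>2a}\Gamma_l.$$
As consecutive continua $\Gamma_j$ intersect, Lemma \ref{even} shows that eventually
$$\diam F(A)\lesssim ab\quad\text{and}\quad\dist(F(A),F(B))\gtrsim ab.$$
By Lemma \ref{chi}, $\chi(F(A),F(B))\lesssim1$. This quantity does not depend on the M\"obius normalization of $F$.
\end{proof}

\section{Bounded Spaces}

We return to the original metric. The results stated in the introduction all follow from the next theorem.

\begin{theorem}\label{perforated}
For a doubling, $LLC$ perforated sphere $Y$, the following are quantitatively equivalent.
\begin{itemize}
\item[(a)] $Y$ satisfies {\rm(TC)} and {\rm(PC)}.
\item[(b)] There are a quasisymmetric embedding $f\colon Y\to\sphere$ and disjoint open round disks $Q_K$, $K\in\KK$, such that $\partial Q_K=f(K)$ and $f(Y)=\sphere-\bigcup_KQ_K$.
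\end{itemize}
\end{theorem}

We first combine the two preceding sections into one estimate.

\begin{prop}\label{cross}
Assume {\rm(a)}. There are constants $L,H\geq1$, depending only on the data, such that if $x_1,x_2\in B(x,r)$ and $x_3,x_4\in Y-B(x,Lr)$, then eventually
$$[F(x_1),F(x_2),F(x_3),F(x_4)]\leq H.$$
\end{prop}

\begin{proof}
We may assume that the four points are distinct. Let $N$ be a large integer, to be chosen in terms of the data. Put $R=4\Lambda+\lambda+2$ and $L=2\lambda R^{N^2}$, and let $r_j=R^jr$ for $1\leq j\leq N^2$.

Suppose that, for some $j<N^2$, two distinct circles each meet both the closed ball $A=\ovl{B}(x,2r_j)$ and the set $B=Y-B(x,r_{j+1})$. Then $\Delta(A,B)\geq\Lambda$, and Proposition \ref{channel} gives the result. So we assume that this happens for no $j$.

Say that a set \emph{sees} $j$ if it meets both $B(x,2r_j)$ and $Y-B(x,r_j)$. The indices seen by any set form an interval. For small $\ep$, no small cell sees two indices. By our assumption, at most one circle sees any two given consecutive indices. If some circle $K$ sees $N$ consecutive indices, let $J$ consist of these and let $\XX=\{K\}$. Otherwise, let $J=\{N,2N,\dots,N^2\}$ and $\XX=\emptyset$. In both cases, each cell outside $\XX$ sees at most one index in $J$.

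Let $u_j$ be a cutoff for $B(x,r_j)$ given by (TC), and let $u=N^{-1}\sum_{j\in J}u_j$. The function $u_j$ is constant on every cell that does not see $j$. Hence
$$e_\ep(u;\XX)\leq\frac1{N^2}\sum_{j\in J}e_\ep(u_j)\lesssim\frac1N.$$
The $LLC$ condition gives a continuum containing $x_1$ and $x_2$ on which $u=1$, and a continuum containing $x_3$ and $x_4$ on which $u=0$.

Normalize $F$ so that $F(x_1)=0$, $F(x_3)=1$, and $F(x_4)=\infty$. The cross ratio in question is then $|F(x_2)|$. If it exceeds $2$, then every circle $\{|z|=s\}$ with $1<s<2$ meets the images of both continua. Remove from this circle the interior of the exceptional disk, if there is one. What remains is connected, and it still meets both images, because $F(Y)$ misses that interior. Lemma \ref{LA}, with $W=\{1<|z|<2\}$ and $\tau=4$, gives $1\lesssim1/N$. This is false for a suitable $N$, so in this case the cross ratio is eventually at most $2$.
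\end{proof}

\begin{proof}[Proof of Theorem \ref{perforated}]
In this proof, $|\cdot-\cdot|$ denotes chordal distance.

Assume (a). As $Y$ is connected, it contains three points at mutual distances at least $\diam Y/2$. Normalize each $F_{\ep,\nu}$ to send them to the cube roots of unity. Fix an ultrafilter on the set of pairs $(\ep,\nu)$ that contains every set to which $(\ep,\nu)$ eventually belongs. Let $f\colon Y\to\sphere$ be the pointwise limit of the maps $F_{\ep,\nu}$ along this ultrafilter. The map $f$ is not constant.

Let $t_0=1/(4L)$, and suppose that $d(x,y)<r:=t_0\,d(x,z)$. The point $z$ and at least two of the three chosen points lie outside $B(x,Lr)$. One of these two, say $a$, satisfies $|f(a)-f(z)|\geq\sqrt3/2$. Applying Proposition \ref{cross} to $x,y,z,a$ and passing to the limit, we obtain
\begin{equation}\label{weak}
|f(x)-f(y)|\leq3H|f(x)-f(z)|\qquad\text{whenever }d(x,y)<t_0\,d(x,z).
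\end{equation}

We upgrade \eqref{weak} to quasisymmetry by the chaining argument of \cite{TV}. Suppose that $x\neq z$ and $d(x,y)\leq t\,d(x,z)$. By the $LLC$ and doubling conditions, there is a chain $x=y_0,\dots,y_N=y$ with steps shorter than $t_0\,d(x,z)/2$, where $N$ is bounded in terms of $t$ and the data. Each $y_j$ is at distance at least $d(x,z)/2$ from $x$ or from $z$. So \eqref{weak} gives
$$|f(y_{j+1})-f(y_j)|\leq3H\bigl(|f(y_j)-f(x)|+|f(x)-f(z)|\bigr).$$
By induction, $|f(x)-f(y)|\leq H(t)|f(x)-f(z)|$, where $H(t)$ depends only on $t$ and the data. Since $f$ is not constant, it follows that $f$ is injective.

It remains to bound the ratio for small $t$. Suppose that $d(x,y)\leq2^{-m}d(x,z)$, and choose points $z_j$ with $d(x,z_j)=2^{-j}d(x,z)$ for $0\leq j\leq m$. If $j<l$, then $d(x,y)\leq d(x,z_l)\leq d(z_j,z_l)$, and so
$$|f(x)-f(y)|\leq H(1)^2|f(z_j)-f(z_l)|.$$
All the points $f(z_j)$ lie within $H(1)|f(x)-f(z)|$ of $f(x)$. Comparing areas gives $|f(x)-f(y)|\lesssim m^{-1/2}|f(x)-f(z)|$. Thus $f$ is quasisymmetric, with distortion function depending only on the data.

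For $K\in\KK$, the sets $F_{\ep,\nu}(K)$ are eventually round circles. Their limit is a round circle or a point, and it contains the Jordan curve $f(K)$. Hence the limit is a circle and equals $f(K)$. The disks $F_{\ep,\nu}(U_K)$ converge to an open disk $Q_K$ bounded by $f(K)$. The disks $Q_K$ are disjoint from each other and from $f(Y)$, since this holds before passing to the limit. Extend $f$ by homeomorphisms $\ovl{U}_K\to\ovl{Q}_K$. In both families only finitely many members exceed a given diameter, so the extension is a continuous injection of $\sphere$ into itself. It is therefore onto, and (b) follows.

Now assume (b), with $f$ being $\eta$-quasisymmetric. Condition (PC) follows by restricting $f$. To prove (TC), let $B=B(x,r)$ and $D=\diam f(B)$. By quasisymmetry, every point outside $B(x,2r)$ has its image at distance at least $s=D/(2\eta(2))$ from $f(B)$. So
$$u(y)=\max\{0,\ 1-\dist(f(y),f(B))/s\}$$
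is a cutoff for $B$. For any $A\subeq Y$, we have $\osc(u,A)\lesssim\min\{D,\diam f(A)\}/D$, and this oscillation is zero unless $f(A)$ comes within $D+s$ of $f(x)$. Here the implied constants depend only on $\eta$.

For $v\in V_\ep$, let $s_v=\diam f(B(v,2\ep))$. If $v'\in V_\ep$ is another point, then $s_v\leq2\eta(2)|f(v)-f(v')|$. Thus the disks of radius $s_v/(4\eta(2))$ about the points $f(v)$ are disjoint. For small $\ep$, all $s_v$ are at most $D$. The disks for which $\osc(u,B(v,2\ep))\neq0$ then lie within a bounded multiple of $D$ of $f(x)$. Likewise, if $\osc(u,K)\neq0$, then $Q_K$ contains a disk of diameter $\gtrsim\min\{D,\diam f(K)\}$ within a bounded multiple of $D$ of $f(x)$. Comparing areas bounds both sums in $E_\ep(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X$ satisfies the listed conditions. Proposition \ref{completion} and Theorem \ref{perforated} give a quasisymmetric embedding $f\colon\ovl{X}\to\sphere$. By invariance of domain, $f(X)$ is a domain. Its boundary is $f(\partial X)$, whose components are points and round circles.

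Conversely, let $f\colon X\to\Omega$ be a quasisymmetric homeomorphism onto a circle domain. Then $X$ is bounded and doubling. For every open round disk $D$, the set $D\cap\Omega$ is connected. Indeed, a closed subset of a topological plane separates two points only if one of its components does \cite[Ch.~II]{Wilder}, and neither a point nor a closed round disk can separate $D$. Hence $\Omega$ is $2$-$LLC$, and $X$ is $LLC$ by Proposition \ref{facts}. Now Proposition \ref{completion} applies, and the extension of $f$ to $\ovl{X}$ satisfies Theorem \ref{perforated}(b). So (TC) and (PC) hold.
\end{proof}

\begin{proof}[Proof of Corollary \ref{regular}]
An Ahlfors $2$-regular space is doubling, so it suffices to verify (TC) when $X$ is $LLC$. The function
$$u(y)=\min\{1,\max\{0,\ 2-d(x,y)/r\}\}$$
is a cutoff for $B(x,r)$. It satisfies $\osc(u,A)\leq\min\{1,\diam A/r\}$, and it is constant on every set that misses $B(x,2r)$. For $\ep<r$, regularity bounds the number of points of $V_\ep$ in $B(x,4r)$ by a multiple of $(r/\ep)^2$. This bounds the first sum in $E_\ep(u)$. In the second sum, the circles of diameter less than $r$ are controlled by \eqref{packing}, and the others by Lemma \ref{few}.
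\end{proof}

\begin{proof}[Proof of Corollary \ref{carpet}]
A carpet is a perforated sphere, and its peripheral circles are preserved by homeomorphisms, being exactly its non-separating Jordan curves. So the first statement is Theorem \ref{perforated}.

If the Assouad dimension is less than $2$, then there is $p<2$ such that every ball of radius $r$ can be covered by $C(r/s)^p$ balls of radius $s\leq r$. By Lemma \ref{few}, the number of circles in $B(x,r)$ with diameter between $s$ and $2s$ is at most a multiple of $(r/s)^p$. Summing over dyadic $s$ gives \eqref{packing}. The covering bound also controls the number of points of $V_\ep$ in a ball, so the preceding proof yields (TC).
\end{proof}

\begin{remark}\label{sharp}
The surface constructed in \cite[Theorem 1.6]{MW} is bounded, Ahlfors $2$-regular, and $LLC$, and its boundary components are uniformly relatively separated. It has no quasisymmetric embedding into $\sphere$, so (TC) cannot be omitted from Theorem \ref{main}. For (PC), remove from $\sphere$ a rapidly shrinking sequence of pairs of congruent closed squares, together with their limit point. Arrange that the gap between the facing sides of a pair, divided by the side length, tends to $0$. This domain is $LLC$ and satisfies (TC), by the proof of Corollary \ref{regular}. Such nearly touching squares are a known obstruction to quasisymmetric equivalence with a circle domain; see the introductions of \cite{HR} and \cite{N2}.
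\end{remark}

\section{Unbounded Spaces}

As in \cite{W}, unbounded spaces are reduced to bounded ones by warping. Let $X$ be an unbounded metric space homeomorphic to a domain in $\sphere$. Let $\wh{X}$ be $X$ with the metric \eqref{warp}, for $\rho=1$ and any base point $o$.

\begin{theorem}\label{unbounded}
The space $X$ is quasisymmetrically equivalent to a circle domain contained in $\comps$, with the Euclidean metric, if and only if $\wh{X}$ is doubling and $LLC$ and satisfies {\rm(TC)} and {\rm(PC)}. The distortion function can be taken to depend only on the data of $\wh{X}$.
\end{theorem}

\begin{proof}
If $\wh{X}$ satisfies these conditions, then Theorem \ref{main} gives a quasisymmetric map $f$ of $\wh{X}$ onto a circle domain $\Omega\subeq\sphere$. By \eqref{warp}, all sequences in $X$ with $d(x_n,o)\to\infty$ converge to one point of $\partial\wh{X}$. After a rotation of $\sphere$, the extension of $f$ sends this point to $\infty$. Then $\Omega\subeq\comps$, and $f\colon X\to\Omega$ is quasi-M\"obius for the Euclidean metric. It is quasisymmetric by Proposition \ref{facts}(iv).

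Conversely, a quasisymmetric map of $X$ onto a circle domain $\Omega\subeq\comps$ is a quasi-M\"obius map of $\wh{X}$ onto $\Omega$ with the chordal metric. It is quasisymmetric by Proposition \ref{facts}(iii), and Theorem \ref{main} applies.
\end{proof}

\begin{remark}\label{recover}
Let $X$ be an Ahlfors $2$-regular, $LLC$ plane or sphere. If $X$ is bounded, then $\partial X$ has at most one component \cite[Proposition 4.7]{W}. Corollary \ref{regular} therefore maps $X$ onto the sphere, a punctured sphere, or a round disk. The distortion depends only on the regularity and $LLC$ constants. The dependence on $\diam X/\diam\partial X$ in \cite{W} arises only when the size of the target disk is prescribed. If $X$ is unbounded, then $\wh{X}$ is again Ahlfors $2$-regular and $LLC$ \cite[Section 6]{W}. Theorem \ref{unbounded} then maps $X$ onto a circle domain whose only boundary component contains $\infty$, that is, onto the plane or a half-plane. These are the five cases of Theorem \ref{old}.
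\end{remark}

\end{document}
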